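\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large\bf Local duality symmetry in arbitrary formulations\\ of gauge field theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which subgroups of the duality group $U(n)$ of $n$ Maxwell fields can be made local while staying unbroken. Earlier classifications concern particular Lagrangians. We allow any finite set of auxiliary fields and gauge symmetries and any number of derivatives, and we require neither an action nor Lorentz covariance of the coupling. A closed connected subgroup can be coupled to a connection with nonzero curvature if and only if it is conjugate to a subgroup of $SO(n)$. When all gapless modes lie on the light cone, we also prove an index formula for arbitrary helicities: the massless fields of helicity $h>0$, counted $h(4h^2-1)/3$ times, must form a real representation. Consequences for QCD and linearized gravity are discussed.
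\end{abstract}

\section{Introduction}
\subsection{Duality transform}
The source-free Maxwell equations say that $\mathcal F=F+i\star F$ is a closed two-form. They are therefore preserved by the duality transform $\mathcal F\to e^{i\theta}\mathcal F$, which for $n$ fields extends to the group $U(n)$ \cite{DT,GZ}. The subgroup $SO(n)$ only rotates the potentials into one another. We call a subgroup of $U(n)$ \emph{electric} if it is conjugate to a subgroup of $SO(n)$. The problem of local duality symmetry (LDS) is to let the transform depend on the point, with the help of a connection $W$.

Malik and Pradhan \cite{MP} proposed the equation $(d+iW)\mathcal F=0$; see also Tiwari \cite{Tiwari}. It implies $dW\wedge\mathcal F=0$, so a curved connection imposes a new algebraic constraint. Seidov \cite{Seidov} built a scalar Lagrangian with LDS and a massless or massive pseudovector field, and suggested an extension to QCD. His potential is $A=e^{i\gamma_5\beta}a$, and the transform shifts $\beta$ at fixed $a$. The physical photon is thus neutral in that model.

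For a photon that does transform, the known results are negative. Bunster and Henneaux \cite{BH} and Deser \cite{Deser} found that the duality of the two-potential action cannot be gauged. Saa \cite{Saa} showed that the equation of \cite{MP} loses Maxwell gauge invariance. The most complete results are the BRST analyses of the two-potential action \cite{BC}, of the embedding tensor formalism \cite{HJLR}, and of general vector-scalar Lagrangians \cite{BBHJLR}.

However, each of these works fixes the fields in advance, and the choice matters. The two-potential action does not admit even the electric gaugings of the usual action \cite{BH}. One may therefore ask whether some better choice of fields permits LDS. The arguments of Weinberg--Witten type \cite{WW,Porrati} rely on Lorentz covariance. The absence of a gauge-invariant Noether current \cite{BCM} does not decide the question either, since it holds for electric subgroups as well. We answer the question for all finite local formulations at once.

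\subsection{Spinors and helicity}
We write $p_\mu$ for $\partial_\mu$ and work over $R=\CC[[p_0,\dots,p_3]]$, so infinite derivative expansions are allowed. Complex conjugation fixes $p_\mu$. In two-spinor notation \cite{PR} a complex null momentum is $p_{AA'}=\lambda_A\tilde\lambda_{A'}$. Helicity $h$ is described by the $R$-module
\begin{equation}
M_h=\{\text{formal series in }\lambda,\tilde\lambda\text{ with }\deg_\lambda-\deg_{\tilde\lambda}=2h\}.
\end{equation}
In particular $M_0=R/p^2R$, and conjugation exchanges $M_h$ and $M_{-h}$. A two-form splits as $g=g^++g^-$, with spinor components $g_{AB}$ and $g_{A'B'}$. If $g$ is real and nonzero, both parts are nonzero.

For an $R$-module $X$ and a nonempty $s\subset\{0,1,2,3\}$, let $X_s$ be $X$ with the $p_\mu$, $\mu\in s$, inverted. The \v Cech complex is $\check C^k(X)=\bigoplus_{|s|=k+1}X_s$. Its cohomology $\check H^k(X)$ is the cohomology of $X$ on the region $p\neq0$. If $X$ is finite-dimensional, all $X_s$ vanish.

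In spinor variables the region $p\ne0$ is $(\CC^2\setminus0)^2$. The K\"unneth formula gives $\check H^0(M_h)=M_h$ and $\check H^3(M_h)=0$. For $k=1,2$, a basis of $\check H^k(M_h)$ consists of the Laurent monomials of helicity $h$ in which $k$ of the two spinors have both exponents negative, and the remaining exponents are nonnegative. Counting them, we get for $h\ge0$
\begin{equation}
\dim\check H^1(M_{\pm h})=c_h,\qquad c_h=\binom{2h+1}{3}=\frac{h(4h^2-1)}3. \label{ch}
\end{equation}
The residue in the four spinor components gives
\begin{equation}
\check H^2(M_h)^*=M_{-h}. \label{dual}
\end{equation}
We also use local duality \cite[\S3.5]{BrH} in the following form: if $X$ is finitely generated and $\check H^1(X)$ is finite-dimensional, then $\Ext^2_R(X,R)$ has the same dimension.

\section{General idea}
We first define a formulation without naming its fields. Let $K$ be a compact connected symmetry group. A free theory is a finite complex
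\begin{equation}
C:\quad\cdots\to R\otimes E^{-2}\xrightarrow{Q}R\otimes E^{-1}\xrightarrow{Q}R\otimes E^{0}\xrightarrow{Q}R\otimes E^{1}\to\cdots,\qquad Q^2=0.
\end{equation}
The spaces $E^{-2},E^{-1},E^0,E^1$ label gauge parameters, fields, equations, and identities among the equations. Each $E^j$ is a complexified finite-dimensional real representation of $K$. The matrix $Q(p)$ is real and commutes with $K$.

Suppose the massless fields of helicity $h$ form a representation $V_h$, with $V_{-h}=\overline{V_h}$ and finitely many $V_h$ nonzero. Put $N=\bigoplus_hV_h\otimes M_h$. The module $H^0(C)$ consists of conserved sources modulo trivial ones, and we ask for a real, $K$-equivariant, $R$-linear map
\begin{equation}
r:H^0(C)\to N,
\end{equation}
which assigns to a source its radiation. We call $\ker r$, $\coker r$ and the $H^j(C)$ with $j\neq0$ the \emph{defects}.

We say that $C$ is a \emph{formulation} of these massless fields if $X/p^2X$ is finite-dimensional for each defect $X$. This means that $C$ has exactly the prescribed modes at small complex null momenta $p\neq0$. The formulation is \emph{regular} if the defects themselves are finite-dimensional, so that no modes near $p=0$ lie off the light cone. Massive fields of any spin may be added freely, because $p^2-m^2$ is invertible in $R$. Topological fields may be added too.

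A regular formulation has the \emph{index}
\begin{equation}
\mathcal I=[\coker r]-[\ker r]-\sum_{j\ne0}(-1)^j[H^j(C)]. \label{index}
\end{equation}
It is a difference of real representations of $K$.

Now let $D_\mu=\partial_\mu+W_\mu$ be a $K$-connection, with curvature $G_{\mu\nu}=[D_\mu,D_\nu]$. A \emph{coupling} is a real operator $\hat Q$ of degree one that reduces to $Q$ at $W=0$. It is a power series in $D_\mu$, $G_{\mu\nu}$ and the covariant derivatives of $G_{\mu\nu}$, with constant $K$-invariant coefficients. Thus it has local $K$ symmetry, but it need not be Lorentz covariant.

The coupling is \emph{consistent} if $\hat Q^2=0$, that is, if all gauge symmetries and identities survive in deformed form. This is the standard requirement \cite{BaH,KLS}. We test it only on the backgrounds
\begin{equation}
W_\mu=\tfrac12\eps\,x^\nu g_{\nu\mu}T,\qquad G_{\mu\nu}=\eps\,g_{\mu\nu}T, \label{bg}
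\end{equation}
where $g\neq0$ is one fixed real constant two-form and $T$ ranges over the Lie algebra of $K$. These backgrounds solve the Yang--Mills equations. Consistency \emph{to order $k$} means that $\hat Q^2=O(\eps^{k+1})$ on them.

\medskip\noindent{\bf Theorem 1.} {\it If a regular formulation has a coupling consistent to first order, then, up to a multiple of the trivial representation,}
\begin{equation}
\sum_{h>0}\frac{h(4h^2-1)}{3}\,[V_h]=\mathcal I. \label{rule}
\end{equation}
{\it In particular the left side is a real representation, whatever the formulation.}

\medskip\noindent{\bf Theorem 2.} {\it Let a closed connected subgroup $K\subset U(n)$ act on $n$ photons by duality, so that $V_1=\CC^n$. The following are equivalent.
\begin{itemize}
\item[(a)] $K$ is electric.
\item[(b)] Some regular formulation has a coupling that is consistent on every solution of the Yang--Mills equations.
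\item[(c)] Some regular formulation has a coupling consistent to first order.
\item[(d)] Some formulation, regular or not, has a coupling consistent to second order.
\end{itemize}
In (c) and (d) the photons may be accompanied by massless fields of helicity $0$ and $\pm\frac12$ in any representations.}

\medskip
The idea is to compare two descriptions of one helicity. The description by a potential tolerates only $g^-$, and the description by a field strength tolerates only $g^+$. We will show that a change of formulation shifts the first-order obstruction by a multiple of the whole of $g$. Such a shift cannot cancel an imbalance between $g^+$ and $g^-$.

\section{Dually symmetrical formulations}
\subsection{Standard examples}
For $h\geq\frac12$, introduce an auxiliary spinor $y$ and put $\rho_{A'}=p_{AA'}y^A$. Let $P_h$ be the following part of the Koszul complex of $\rho_{0'},\rho_{1'}$, placed in degrees $-2,-1,0$:
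\begin{equation}
P_h:\quad R[y]_{2h-2}\to R[y]_{2h-1}^{\oplus2}\to R[y]_{2h}.
\end{equation}
The subscripts are degrees in $y$. This is Penrose's description by a potential \cite{PR}. The two $\rho_{A'}$ are coprime, so the complex is exact except at the right end. Modulo $\rho_{A'}$ we have $p_{AA'}y_B=p_{BA'}y_A$, so the unprimed indices of a monomial may be permuted freely. Hence $y\mapsto\lambda$ identifies the cokernel with $M_h$. Let $P_{-h}$ be the conjugate complex, and let $P_0$ be $R\xrightarrow{p^2}R$. Then each $P_h$ is a free resolution of $M_h$.

For $h\ge1$, let $\Phi_h$ be the transpose of $P_{-h}$, placed in degrees $-1,0,1$. This is the first-order equation for the field strength, with its identities. Its cohomology is
\begin{equation}
H^0(\Phi_h)=\Ext^1_R(M_{-h},R)=\Hom_R(M_{-h},M_0)=M_h,\qquad \dim H^1(\Phi_h)=c_h. \label{Phi}
\end{equation}
The second equality follows from the resolution $P_0$, since $p^2$ kills $M_{-h}$. The third holds because a homomorphism $M_{-h}\to M_0$ is multiplication by a fraction whose products with $\tilde\lambda_{0'}^{2h}$ and $\tilde\lambda_{1'}^{2h}$ are both power series. The dimension follows from (\ref{ch}) and local duality.

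The usual Maxwell equation for one potential is also regular. A conserved source is $p_\nu m^{\mu\nu}$ for some two-form $m$, and it is trivial exactly when $m=p\wedge a+\star(p\wedge b)$. So $H^0=M_1\oplus M_{-1}$, and the only defect is $H^1=\CC$.

The two-potential theory \cite{DT,BH} is a formulation, but not a regular one. The map $\mathbf Z\mapsto\nabla\times\mathbf Z$ from its complex potential to $\mathcal F$ is an equivalence wherever the spatial momentum is nonzero. Its defects lie on the line $\mathbf p=0$, which meets the light cone only at the origin. This example is the reason for condition (d).

\subsection{A residue invariant}
In this subsection a complex means a finite complex of free $R$-modules of finite rank, with no reality or symmetry condition. For a complex two-form $g$, put
\begin{equation}
\Theta_g=\frac12\,g_{\mu\nu}\frac{\partial Q}{\partial p_\mu}\frac{\partial Q}{\partial p_\nu}. \label{Theta}
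\end{equation}
Differentiating $Q^2=0$ shows that $\Theta_g$ commutes with $Q$. It represents the square of the Atiyah class contracted with $g$, an obstruction familiar from the deformation theory of complexes \cite{Lowen}.

Consider the differential graded algebra $\mathcal A(C)=\check C(R)\otimes_R\End(C)$. It has the cup product, and its differential $d$ is the \v Cech differential plus $[Q,\cdot\,]$, with the usual signs. For an element $x$ of total degree three, let $\tau(x)$ be the coefficient of $(p_0p_1p_2p_3)^{-1}$ in the supertrace of its top \v Cech component. Then $\tau\circ d=0$. Indeed, the supertrace kills commutators, and each term of a \v Cech coboundary has no pole in one of the variables.

Call $C$ \emph{tame} if for every $g$ there is an $\eta_g\in\mathcal A(C)$ with $\Theta_g=d\eta_g$. For a tame complex define the bilinear form
\begin{equation}
B_C(g,g')=\tau(\eta_g\Theta_{g'}).
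\end{equation}
It does not depend on the choice of $\eta_g$, because for closed $z$ of degree one $\tau(z\,d\eta_{g'})=-\tau(d(z\eta_{g'}))=0$. Moreover,
\begin{equation}
\Theta_g=[Q,Y]\ \text{ with }Y\in\End(C)\quad\Longrightarrow\quad B_C(g,\cdot\,)=0, \label{van}
\end{equation}
since we may then take $\eta_g=Y$, which has no top \v Cech component.

We write $g\wedge g'$ for the coefficient of the volume form; the orientation is fixed in the next proof. Its last step is a version of the residue formula for Euler characteristics \cite{ALJ}.

\medskip\noindent{\bf Lemma 1.} {\it Let $f:C_1\to C_2$ be a chain map such that all $H^j(f)$ have finite-dimensional kernels and cokernels. For each $g$, the element $\Theta_g$ is exact in $\mathcal A(C_1)$ if and only if it is exact in $\mathcal A(C_2)$. If the complexes are tame, then}
\begin{equation}
B_{C_2}-B_{C_1}=\chi(f)\,g\wedge g',\quad \chi(f)=\sum_j(-1)^j\bigl(\dim\coker H^j(f)-\dim\ker H^j(f)\bigr).
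\end{equation}

\noindent{\it Proof.} Call a complex $Z$ \emph{small} if its cohomology is finite-dimensional. Each $Z_s$ is then a finite exact complex of free modules, and so it is contractible. Hence $\check C(R)\otimes\Hom(X,X')$ is acyclic whenever one of the complexes $X,X'$ is small. In particular small complexes are tame.

Suppose that $Q$ is block triangular, with subcomplex $C'$ and quotient $C''$, and that one of these is small. Let $\mathcal A_\triangle\subset\mathcal A(C)$ consist of the block triangular elements. Both off-diagonal blocks are acyclic, so the maps
\[
\mathcal A(C)\leftarrow\mathcal A_\triangle\to\mathcal A(C')\oplus\mathcal A(C'')
\]
are isomorphisms on cohomology. The element $\Theta_g$ lies in $\mathcal A_\triangle$, and its diagonal blocks are the $\Theta_g$ of $C'$ and $C''$. So it is exact if and only if both blocks are, and $\eta_g$ can then be chosen triangular. The supertrace sees only the diagonal, which gives $B_C=B_{C'}+B_{C''}$ in the tame case.

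The mapping cylinder of $f$ contains $C_1$, with the small quotient $\mathrm{Cone}(f)$. It also contains $C_2$, with a contractible quotient, whose form $B$ is zero by (\ref{van}). This proves the first claim and gives $B_{C_2}=B_{C_1}+B_{\mathrm{Cone}(f)}$. The Euler characteristic of the cone is $\chi(f)$. It remains to show that $B_Z=\chi(Z)\,g\wedge g'$ for every small $Z$.

Take first the Koszul complex $S$, with $Q=p_\mu\theta^\mu$ acting on the Grassmann algebra in four generators. Its cohomology is $\CC$ in degree four, and $\Theta_g=\frac12g_{\mu\nu}\theta^\mu\theta^\nu$. The operators $\sigma_\mu=p_\mu^{-1}\partial/\partial\theta^\mu$ (no sum) obey $[Q,\sigma_\mu]=1$. So, with suitable signs, the cochain $\sigma$ with components $\pm\sigma_{\mu_0}\cdots\sigma_{\mu_k}$ obeys $d\sigma=1$. Taking $\eta_g=\sigma\Theta_g$, we find
\[
B_S(g,g')=(g\wedge g')\,\tau(\sigma\,\theta^0\theta^1\theta^2\theta^3)=\pm\,g\wedge g',
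\]
because the operator under $\tau$ is $\pm(p_0p_1p_2p_3)^{-1}$ times a projector of rank one. Choose the orientation that makes the sign plus. Additivity for the cone of the identity shows that shifting $S$ by one degree reverses the sign of $B_S$.

For general $Z$, use induction on the total dimension of the cohomology. If it is zero, $Z$ is contractible and $B_Z=0$. Otherwise, take the lowest nonzero $H^j(Z)$ and a nonzero class in it killed by all $p_\mu$. The lower cohomology vanishes, so this class is the image of the generator under a chain map from a shift of $S$. The cone of this map has smaller cohomology, and the formula for $Z$ follows. $\square$

\medskip\noindent{\bf Lemma 2.} {\it Let $C$ be a complex with a map $r:H^0(C)\to N$ whose defects are finite-dimensional. Then $C$ is tame, and with $a_\pm=\sum_{h>0}c_h\dim V_{\pm h}$,}
\begin{equation}
B_C(g,g')=\bigl[(a_+-\dim\mathcal I)\,g^++(a_--\dim\mathcal I)\,g^-\bigr]\wedge g'. \label{B}
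\end{equation}

\noindent{\it Proof.} Truncate $C$ by replacing $C^0$ with the kernel of $Q$ and dropping the higher degrees. Since $R$ is a regular local ring, the truncation has a finite free resolution $C'$. This maps to $C$. It also maps to $N$ through $r$, and that map lifts to the resolution $P=\bigoplus V_h\otimes P_h$. Apply Lemma 1 to $C'\to C$ and $C'\to P$. We find that $\Theta_g$ is exact for $C$ if and only if it is exact for $P$, and that in the tame case
\begin{equation}
B_C=B_P-(\dim\mathcal I)\,g\wedge g'. \label{CP}
\end{equation}

For $|h|\le\frac12$ the complex $P_h$ has two terms, so $\Theta_g=0$. For $h\ge1$, the operator $\Theta_g$ on $P_h$ is multiplication by a constant times $g_{AB}y^Ay^B$. Thus $\Theta_{g^-}=0$ on $P_h$. By conjugation and transposition, $\Theta_{g^+}=0$ on $\Phi_h$.

Now apply the first paragraph to $C=\Phi_h$, for which $\dim\mathcal I=c_h$ by (\ref{Phi}). It shows that $\Theta_{g^+}$ is exact for $P_h$, so both complexes are tame. Equations (\ref{van}) and (\ref{CP}) give
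\[
B_{P_h}(g^-,g')=0,\qquad 0=B_{\Phi_h}(g^+,g')=B_{P_h}(g^+,g')-c_h\,g^+\wedge g'.
\]
Hence $B_{P_h}=c_h\,g^+\wedge g'$. In the same way $B_{P_{-h}}=c_h\,g^-\wedge g'$. Summing over $h$ and using (\ref{CP}) proves (\ref{B}). $\square$

\section{Local duality symmetry}
Fix a maximal torus of $K$ and take $T$ in its Lie algebra. On the background (\ref{bg}) the derivatives of the curvature vanish, so every coupling has the form
\begin{equation}
\hat Q=Q(D)+\eps\,Q_1(D)+\eps^2Q_2(D)+\dots,
\end{equation}
with products of the $D_\mu$ symmetrized. It commutes with the torus. We may therefore treat each weight $\omega$ separately, and we mark weight spaces by the subscript $\omega$. On such a space $T$ is the number $\omega(T)$.

\subsection{First order: proof of Theorem 1}
From $D_\mu D_\nu=D_{(\mu}D_{\nu)}+\frac12\eps g_{\mu\nu}T$ we obtain
\begin{equation}
\hat Q^2=\eps\,\bigl(QQ_1+Q_1Q+T\Theta_g\bigr)(D)+O(\eps^2).
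\end{equation}
Let $\omega\ne0$, and choose $T$ with $\omega(T)\neq0$. Consistency says that $\Theta_g=[Q,-Q_1/\omega(T)]$ on $C_\omega$. By (\ref{van}), the form (\ref{B}) for $C_\omega$ vanishes for all $g'$. The wedge pairing is nondegenerate and $g^\pm\neq0$, so
\begin{equation}
\sum_{h>0}c_h\dim V_{h,\omega}=\dim\mathcal I_\omega .
\end{equation}
The two sides of (\ref{rule}) thus have the same multiplicity at every nonzero weight. A character of a connected group is determined by its restriction to a maximal torus, so they differ by a multiple of the trivial character.

Finally, a representation is real exactly when it is self-conjugate and each quaternionic irreducible occurs in it an even number of times. Both properties pass to differences of real representations. This proves Theorem 1. $\square$

For photons the left side of (\ref{rule}) is $V_1$, and $V_1$ is real exactly when $K$ is electric. So (c) implies (a) in Theorem 2.

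\subsection{Second order: proof that (d) implies (a)}
We now drop regularity and use only the modes on the light cone. The starting point is Buchdahl's integrability argument \cite{Buchdahl}, in a form that allows arbitrary corrections to the equations.

\medskip\noindent{\bf Lemma 3.} {\it Let $0\to M_1\xrightarrow{\iota}Y\xrightarrow{\pi}M_1\to0$ be an exact sequence of vector spaces. Suppose that operators $\Pi_\mu$ on $Y$ induce $p_\mu$ on both copies of $M_1$ and obey $[\Pi_\mu,\Pi_\nu]=b\,g_{\mu\nu}\,\iota\pi$ with $b\ne0$. Then $g^+=0$. With $M_{-1}$ in place of $M_1$, the conclusion is $g^-=0$.}

\medskip\noindent{\it Proof.} Lift $\lambda_A\lambda_B$ to symmetric elements $\phi_{AB}\in Y$. Then $\Pi^A{}_{A'}\phi_{AB}=\iota\psi_{BA'}$ for some $\psi_{BA'}\in M_1$. Apply $\Pi^{BA'}$. On the left only the commutator survives, and it gives a nonzero constant times $\iota(g^{AB}\lambda_A\lambda_B)$. On the right we get $\iota(p^{BA'}\psi_{BA'})$, which has no terms quadratic in the spinors. Hence $g_{AB}=0$. The other case is the conjugate. $\square$

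\medskip\noindent{\bf The deformed modes.} Fix $\omega$ and $T$ with $\omega(T)\ne0$. In momentum space $x^\mu=-\partial/\partial p_\mu$, and we introduce
\begin{equation}
D_\mu=p_\mu+\tfrac12\eps\,\omega(T)g_{\mu\nu}\frac{\partial}{\partial p_\nu},\qquad
\Pi_\mu=p_\mu-\tfrac12\eps\,\omega(T)g_{\mu\nu}\frac{\partial}{\partial p_\nu}.
\end{equation}
The magnetic translations $\Pi_\mu$ commute with the $D_\mu$, and hence with $\hat Q$. They obey $[\Pi_\mu,\Pi_\nu]=-\eps\,\omega(T)g_{\mu\nu}$.

At each order in $\eps$, the operators $\hat Q$ and $\Pi_\mu$ are differential operators in $p$ with coefficients in $R$. So they act on $\Delta_s\otimes E_\omega$, where
\[
\Delta_s=R_s[1/p^2]/R_s
\]
is the algebraic version of the distributions supported on the light cone.

If $X$ is a defect, then $p^2$ is surjective on $X_s$. It is then bijective, since $X_s$ is finitely generated over $R_s$. On $N$, however, $p^2$ is zero. The map $H^j(C_s)\to H^j(C_s)[1/p^2]$ is therefore bijective for $j\ne0$, and for $j=0$ it is onto with kernel $N_s$. By the long exact sequence, the cohomology of $Q$ on $\Delta_s\otimes E_\omega$ is $N_{\omega,s}$, concentrated in degree $-1$.

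Assume now that $\hat Q^2=O(\eps^3)$. Let $\hat N_s$ be the cohomology of $\hat Q$ on $\Delta_s\otimes E_\omega\otimes\CC[\eps]/\eps^3$. The undeformed cohomology lies in one degree, so the long exact sequences for the powers of $\eps$ break into short ones. Thus $\hat N_s$ is free over $\CC[\eps]/\eps^3$, with $\hat N_s/\eps\hat N_s=N_{\omega,s}$. These spaces form a \v Cech complex as $s$ varies. The sequences
\[
0\to N_{\omega,s}\xrightarrow{\eps}\hat N_s/\eps^2\hat N_s\to N_{\omega,s}\to0
\]
have connecting maps
\begin{equation}
\check H^0(N_\omega)\xrightarrow{\beta_0}\check H^1(N_\omega)\xrightarrow{\beta_1}\check H^2(N_\omega),\qquad\beta_1\beta_0=0. \label{beta}
\end{equation}
To see the last equality, lift a cocycle $x$ to a cochain of $\hat N$ and write its coboundary as $\eps y$. Then $y$ represents $\beta_0x$. The coboundary of $\eps y$ is zero, so the coboundary of $y$ vanishes modulo $\eps^2$.

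\medskip\noindent{\bf Self-conjugacy.} By (\ref{ch}), only photons contribute to the middle term of (\ref{beta}):
\[
\check H^1(N_\omega)=V_{1,\omega}\oplus V_{-1,\omega}.
\]
Take $v\in V_{1,\omega}$ and a linear functional $\xi$ on $V_{1,\omega}$ with $\xi(v)\ne0$. Regard them as module maps $v:M_1\to N_\omega$ and $\xi:N_\omega\to M_1$, with $\xi$ zero on the other helicities. We claim that
\begin{equation}
\xi\beta_0v\ne0,\qquad \xi\beta_1v\neq0. \label{claim}
\end{equation}

In $\hat N_s/\eps^2\hat N_s$, take the elements whose reduction modulo $\eps$ lies in the image of $v$, and divide by $\eps\ker\xi$. This gives extensions
\[
0\to M_{1,s}\to Y_s\to M_{1,s}\to0,
\]
on which the $\Pi_\mu$ act as in Lemma 3, with $b=-\omega(T)\xi(v)$. Their connecting maps are $\xi\beta_kv$.

If $\xi\beta_0v=0$, then $\check H^0(Y)$ is an extension of $M_1$ by $M_1$, and Lemma 3 gives $g^+=0$. If $\xi\beta_1v=0$, then $\check H^2(Y)$ is an extension of $\check H^2(M_1)$ by itself, because $\check H^3(M_1)=0$. By (\ref{dual}), its dual is an extension of $M_{-1}$ by $M_{-1}$. Lemma 3, applied to the transposed operators, gives $g^-=0$. Both conclusions are false, which proves (\ref{claim}). The same argument applies to $V_{-1,\omega}$.

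Let $L$ be the image of $\beta_0$. By the first part of (\ref{claim}), no nonzero functional on either summand $V_{\pm1,\omega}$ kills $L$. So $L$ projects onto each summand. By the second part, $\beta_1$ is injective on each summand. Since $\beta_1L=0$, the space $L$ meets each summand only in zero. Both projections are therefore isomorphisms:
\begin{equation}
\dim V_{1,\omega}=\dim L=\dim V_{-1,\omega}=\dim V_{1,-\omega}. \label{dims}
\end{equation}
This holds for every $\omega\neq0$, so $V_1$ is self-conjugate.

\medskip\noindent{\bf Reality.} It remains to exclude quaternionic irreducibles of odd multiplicity. We use the following standard facts \cite{Bourbaki}. There is a principal homomorphism $SU(2)\to K$ under which $\mathrm{diag}(i,-i)$ goes to an element $T_0$ of the Lie algebra of the torus, and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ goes to a representative $w$ of the longest Weyl element. The element $w^2=e^{\pi T_0}$ is central. An irreducible representation with highest weight $\omega$ is self-conjugate exactly when $w\omega=-\omega$. It is then real if $w^2$ acts as $1$, and quaternionic if $w^2$ acts as $-1$.

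Suppose that some quaternionic irreducible has odd multiplicity in $V_1$. Choose one whose highest weight $\omega$ is maximal. Then $\dim V_{1,\omega}$ is odd, for the following reasons.
\begin{itemize}
\item The irreducibles that are not self-conjugate occur in conjugate pairs. The two members of a pair contribute equally, because $w\omega=-\omega$.
\item Any other self-conjugate irreducible containing the weight $\omega$ has $w^2=-1$ and a larger highest weight. Its multiplicity is therefore even.
\end{itemize}

On the other hand, $e^{\pi\omega(T_0)}=-1$, so $\omega(T_0)\ne0$ and we may take $T=T_0$ above. Let $J$ be complex conjugation followed by $w$. It is antilinear, preserves $E_\omega$, and satisfies $J^2=-1$ there. It carries the coupling for $T_0$ to the coupling for $-T_0$, which amounts to $\eps\to-\eps$. Hence $J\beta_0=-\beta_0J$, and $J$ preserves $L$. A complex vector space with such a map has even dimension, which contradicts (\ref{dims}). So $V_1$ is real and $K$ is electric. $\square$

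\medskip
The term $Q_2$ was used only to obtain $\beta_1\beta_0=0$. It may be replaced by any torus-invariant operator with coefficients polynomial in $x$. A polynomial back-reaction of order $\eps^2$ on neutral fields, such as the metric, therefore does not remove the obstruction.

\subsection{Electric subgroups}
The remaining implications use a known construction, the Yang--Mills detour complex \cite{GSS}. If $K$ is electric, take $n$ real potentials $a_\mu$ on which it acts orthogonally. This formulation is regular by Section 3.1. Put
\begin{equation}
\delta a_\mu=D_\mu\zeta,\qquad e_\nu(a)=D^\mu(D_\mu a_\nu-D_\nu a_\mu)-G_{\mu\nu}a^\mu .
\end{equation}
Commuting the derivatives gives
\begin{equation}
e_\nu(D\zeta)=(D^\mu G_{\mu\nu})\zeta,\qquad D^\nu e_\nu(a)=(D^\mu G_{\mu\nu})a^\nu .
\end{equation}
Both vanish on solutions of the Yang--Mills equations, so (a) implies (b). Since (\ref{bg}) is such a solution, (b) implies (c) and (d). This completes the proof of Theorem 2.

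\section{Conclusion and perspectives}
An unbroken connected group of duality transforms can be made local exactly when it is electric. For the standard Lagrangians this agrees with \cite{BH,BC,HJLR,BBHJLR}. What is new is that no finite choice of auxiliary, topological or massive fields changes the answer, even without an action or a Lorentz covariant coupling. The condition concerns the whole group. For example, every one-parameter subgroup of $SU(2)\subset U(2)$ is electric, but $SU(2)$ itself cannot be made local.

The index formula also explains why a given formulation may allow less. For $n$ ordinary potentials $\mathcal I=[V_1]$, and (\ref{rule}) holds. For the field strength equations $\mathcal I=[V_1]+[\overline{V_1}]$, and (\ref{rule}) forces $K$ to act trivially.

For the two options of \cite{Seidov} the outcome is the following. A massless pseudovector field admits the backgrounds (\ref{bg}), so it cannot gauge a phase rotation that acts on the physical photon. A massive one escapes the theorem if its longitudinal mode $\vartheta$ shifts under duality. But then $e^{-i\vartheta}\mathcal F$ is neutral, and the symmetry is spontaneously broken. The same alternative holds in perturbative QCD. The linearized gluons are eight Maxwell fields, and their common duality rotation is not an electric subgroup of $U(8)$.

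Theorem 1 also applies to higher helicities. Its coefficients vanish exactly for the helicities $0$ and $\frac12$ allowed by the Weinberg--Witten theorem, and they equal $1$, $4$ and $10$ for photons, gravitini and gravitons. So in a regular formulation the duality rotation of a linearized graviton \cite{HT} cannot be made local, if no other charged massless fields of helicity at least one are present. The same holds for the chiral rotation of a gravitino.

Our results are classical, perturbative in the curvature, and refer to a flat vacuum. They do not cover infinitely many fields or operators that are singular at $p=0$. For helicities above one we have proved only a necessary condition, and only for regular formulations. We do not know whether a cancellation between different helicities in (\ref{rule}) can be realized by a consistent theory.

\end{document}
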